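\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\z}{\zeta}
\newcommand{\D}{\Delta}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\Jst}{J_{\operatorname{st}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

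\title[Stationary disks without partial indices]
{Foliations by stationary disks\\ without partial indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Patrizio and Spiro that a strictly
linearly convex domain, with an almost complex structure close to the standard
one, is foliated by the stationary disks through any of its points. One bound in
the $\cC^2$-norm serves all centers, and uniqueness holds among all stationary
disks. In the $\cC^1$-norm of the original statement, we show that existence
holds and uniqueness fails.

\medskip\noindent
\textsc{R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Patrizio
et Spiro sur les feuilletages par disques stationnaires. Une m\^eme borne en norme
$\cC^2$ convient \`a tous les centres et l'unicit\'e est globale. En norme
$\cC^1$, l'existence subsiste, mais non l'unicit\'e.
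\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

Let $D\subset\bC^n$, $n\geq2$, be a smoothly bounded, strictly linearly convex
domain and $J$ an almost complex structure near $\ov D$. A $J$-holomorphic disk
attached to $\partial D$ is {\it stationary} when it has a pseudoholomorphic lift
to the cotangent bundle whose boundary values, divided by the variable $\z$, are
conormal to $\partial D$. One says that $(D,J)$ is {\it of circular type with
center $x_o$} if exactly one such disk leaves $x_o$ in each direction and these
disks fit together into a Riemann map $\exp:\ov{B^n}\to\ov D$.

For the standard structure $\Jst$, every point is a center by the work of Lempert
(\cite{Le,Le1}). Coupet, Gaussier and Sukhov treated small deformations of $\Jst$
on the ball (\cite{CGS}), and Patrizio and Spiro extended their result to all
strictly linearly convex domains (\cite{PS}, Thm.~4.1). A parallel result, for a
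different class of disks, is due to Gaussier and Joo (\cite{GJ}; see \cite{PS1}
for a comparison).

The argument of \cite{PS} is the only proof of that theorem known to us. It applies
the Implicit Function Theorem at each of Lempert's disks. To invert the linearized
operator, it uses Pang's normal form and his theorem on the smooth dependence of
extremal disks (\cite{Pa}), the Vekua--Globevnik factorization (\cite{Gl}), and the
partial indices computed by Spiro and Trapani (\cite{ST}). Here all of these are
replaced by {\it the mean value property of one holomorphic function}
(Lemma \ref{key}). The same lemma shows that the Riemann map has no critical point.

An argument of this perturbative kind gives uniqueness only near Lempert's disks,
and a bound on $J-\Jst$ that depends on the center. The statement asks for more on
both counts. We supply it by observing that, in the projectivized cotangent bundle,
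stationary disks have the least possible area for a suitable K\"ahler form, so
that Gromov's compactness theorem applies in its simplest case. The result is that
{\it if $J$ is sufficiently close to $\Jst$ in the $\cC^2$-norm, then $(D,J)$ is of
circular type and all its points are centers} (Theorem \ref{main}).

Our statement departs from the wording of \cite{PS} in two places, and in both the
original wording is false. First, \cite{PS} assumes closeness in the $\cC^1$-norm
only. We prove existence under that hypothesis (Proposition \ref{exist}), but
uniqueness fails, even on the ball and in every $\cC^{1,\alpha}$-norm with
$\alpha<1$ (Example \ref{ex1}). Second, the lift of $\exp$ to the complex blow-ups
is a homeomorphism, but it need not be differentiable on the exceptional divisor
(Example \ref{ex2}). It is between the real blow-ups that $\exp$ is a
diffeomorphism.

Several of the ideas are borrowed. Projectivized lifts go back to Webster and
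Lempert in the integrable case (\cite{We,Le}). The pairing in Lemma \ref{key} is an
infinitesimal form of Lempert's uniqueness argument, and a similar use of
positivity is made by Tumanov (\cite{Tu}). Our K\"ahler form is suggested by the
work of Duval and Sibony on rational convexity (\cite{DS}). The continuity method
with curves of least area is Gromov's (\cite{Gr}). Small disks are handled by
Pinchuk's scaling (\cite{Pi}), which Spiro and Sukhov applied to stationary disks
in \cite{SS}.

In \S2 we pass to the projectivized cotangent bundle and state the results quoted
from the literature. The linearized problem is solved in \S3 and the main theorem
is proved in \S4. The $\cC^1$ case and the two examples occupy \S5.

\section{Preliminaries}

\subsection{Notations}
We write $\z=x+iy=re^{i\vartheta}$ for the variable of the unit disk $\D$,
$g\cdot h=\sum g_jh_j$ and $d^c=i(\bar\partial-\partial)$. The derivative in the
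direction $X$ is $\partial_X$, and ``smooth'' means $\cC^\infty$.

Strict linear convexity means that the real Hessian of a defining function of $D$
is positive definite on the complex tangent spaces of $\partial D$. Each affine
complex tangent hyperplane then meets $\ov D$ in one point only (see \cite{KW},
\S1, and \cite{Ho}, \S4.6). We fix a defining function $\rho:\bC^n\to\bR$ which is
strictly plurisubharmonic near $\ov D$ and tends to $+\infty$ at infinity, and put
$\rho_z=(\partial\rho/\partial z^1,\dots,\partial\rho/\partial z^n)$.

All almost complex structures are smooth. If $J$ is near $\Jst$, its $(1,0)$-forms
are spanned by $dz+A\,d\bar z$ for a unique small matrix function $A$, and we set
$\|J-\Jst\|_l=\|A\|_{\cC^l(\ov D)}$. By operating on $A$, we can extend $J$ to
$\bC^n$ or cut it off, with control of these norms. We denote by $J_t$,
$0\le t\le1$, the structure given by $tA$.

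\subsection{The canonical lift in a complex coframe}
Complex numbers act on real covectors by $(a+ib)\cdot p=ap+b\,p\circ J$. The
{\it canonical lift} of $J$ to the cotangent bundle (\cite{YI}; \cite{PS}, (2.3))
is given at $(z,p)$ by
\begin{gather*}
\bJ(X,q)=\big(JX,\ q\circ J+\tfrac12\,p\circ S(X,\cdot)\big),\\
S(X,Y)=(\partial_XJ)Y-(\partial_YJ)X+J(\partial_{JY}J)X-J(\partial_{JX}J)Y .
\end{gather*}
It does not depend on the coordinates. If $p$ is a real $1$-form and
$\beta=p-i\,p\circ J$, then
$$\Re d\beta(X+iJX,\,Y-iJY)
=2\big[\partial_{JX}p-(\partial_Xp)\circ J-\tfrac12\,p\circ S(X,\cdot)\big](JY).$$
Indeed, since $J$ anticommutes with its derivatives, both sides expand to
\begin{multline*}
2(\partial_Xp)(Y)+2(\partial_{JX}p)(JY)\\
+p\big((\partial_{JX}J)Y+(\partial_{JY}J)X+J(\partial_XJ)Y+J(\partial_YJ)X\big).
\end{multline*}
The square bracket vanishes exactly when $p_*(JX)=\bJ\,p_*(X)$. Now let
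$(\theta^j)$ be a frame of $(1,0)$-forms with dual frame $(Z_l)$, and write
$\beta=\sum g_j\theta^j$. In the coordinates $(z,g)$, the action of $\bC$ is
multiplication of $g$, and the identity says that
\begin{equation}\label{lift}
\begin{gathered}
\bJ(X,\dot g)=\big(JX,\ i\dot g+iB(X)g\big),\\
(B(X)g)_l=\sum\nolimits_j g_j\,d\theta^j(X+iJX,Z_l).
\end{gathered}
\end{equation}
This is complex linear in $(g,\dot g)$. Hence {\it $\bJ$ descends to an almost
complex structure $\wh J$ on $P=\bC^n\times\bC P^{n-1}$}, and the projection
$\pi:P\to\bC^n$ is $(\wh J,J)$-holomorphic.

We choose the coframe so that the boundary condition does not depend on $J$. Let
$\partial_J$ be the $(1,0)$-part of $d$ on functions, take a smooth $\nu$ with
$\nu\cdot\rho_z=1$ on $\partial D$, and set
$$\theta^j=\partial_Jz^j+\nu^j\,(\partial_J\rho-\rho_z\cdot\partial_Jz).$$
Then $\rho_z\cdot\theta=\partial_J\rho$ on $\partial D$. So the set $\cN_*$ of
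non-zero conormals of $\partial D$ and its image $\Sigma$ in $P$ are
$$\cN_*=\{(z,\lambda\rho_z(z)):z\in\partial D,\ 0\ne\lambda\in\bR\},\qquad
\Sigma=\{(z,[\rho_z(z)]):z\in\partial D\}.$$
The tensors $\bJ$ and $\wh J$ are smooth functions of the $1$-jet of $J$, and are
standard when $J=\Jst$. In that case $\cN_*$ and $\Sigma$ are totally real, since
the Levi form is non-degenerate (\cite{We,Tu}). From now on, $\|J-\Jst\|_1$ is so
small that they remain totally real and $\rho$ remains strictly
$J$-plurisubharmonic on a fixed neighborhood of $\ov D$. By the maximum principle,
a $J$-holomorphic disk in this neighborhood with boundary in $\partial D$ lies in
$\ov D$.

\subsection{Stationary disks and their projectivized lifts}

\begin{definition}
A non-constant $J$-holomorphic disk $f:\ov\D\to\ov D$ is {\it stationary} if it
has a $\bJ$-holomorphic lift $\wh f$, H\"older continuous on $\ov\D$, such that
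$\z^{-1}\cdot\wh f(\z)\in\cN_*$ on $\partial\D$. We call $\wh f$ a {\it stationary
lift}.
\end{definition}

In \cite{PS}, $f$ is also required to be an embedding; for us this will be a
conclusion. By \eqref{lift}, the conditions on $\wh f=(f,g)$ are
$f(\partial\D)\subset\partial D$ and
\begin{equation}\label{stat}
2g_{\bar\z}+B(f_x)g=0\ \text{ on }\D,\qquad
g=\z\lambda\,\rho_z(f)\ \text{ on }\partial\D,
\end{equation}
with $\lambda$ real and nowhere zero. A pseudoholomorphic map which is continuous up
to a boundary arc, and sends it into a smooth maximal totally real submanifold, is
smooth up to that arc (\cite{CGS1,ISu}). Applied to $(f,g/\z)$, this shows that
stationary lifts are smooth on $\ov\D$.

Any smooth map $u:(\ov\D,\partial\D)\to(P,\Sigma)$ can be written $(f,[g])$ with
$g$ smooth and nowhere zero. On $\partial\D$ one has $g=\mu\,\rho_z(f)$, and the
winding number of $\mu$, which depends only on $u$, is the {\it degree} of $u$. Let
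$\cM(J)$ be the set of all such maps which are $\wh J$-holomorphic, lie over
$\ov D$ and have degree $1$. It is invariant under $\Aut(\D)$.

\begin{lem}\label{proj}
If $(f,g)$ is a stationary lift, then $f(\D)\subset D$ and $g\cdot\theta(f_x)$ is a
non-zero real constant, equal to $\frac\lambda2(\rho\circ f)_r$ on $\partial\D$. In
particular, $f$ is an immersion and $g$ has no zero. The maps $(f,[g])$ so obtained
are exactly the elements of $\cM(J)$.
\end{lem}

\begin{proof}
The function $\rho\circ f$ is subharmonic and not identically zero. So it is
negative on $\D$, and $(\rho\circ f)_r>0$ on $\partial\D$ by Hopf's lemma. Put
$\phi=\theta(f_x)$. Differentiating $f^*\theta=\phi\,d\z$ gives
$2g\cdot\phi_{\bar\z}=(B(f_x)g)\cdot\phi$, so $g\cdot\phi$ is holomorphic by
\eqref{stat}. Its boundary values
$\lambda\z(\rho\circ f)_\z=\frac\lambda2(\rho\circ f)_r$ are real and non-zero.
This proves the first claims, and clearly $(f,[g])\in\cM(J)$.

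Conversely, let $(f,[g])\in\cM(J)$. Then $2g_{\bar\z}+B(f_x)g=2\alpha g$ on $\ov\D$
and $g=\z e^{\gamma}\rho_z(f)$ on $\partial\D$, for smooth functions $\alpha$,
$\gamma$. Solve $\psi_{\bar\z}=\alpha$ with $\Im\psi=\Im\gamma$ on $\partial\D$.
Then $e^{-\psi}g$ satisfies \eqref{stat}. If $f$ were constant, $e^{-\psi}g$ would
be a zero-free holomorphic multiple of $\rho_z(f)$, and the degree would be $0$.
\end{proof}

Besides standard elliptic theory, we shall use two classical theorems.

\begin{theo}[Lempert \cite{Le,Le1}; see also \cite{KW}]\label{lempert}
The set $\ov D$ is homeomorphic to a closed ball. For $J=\Jst$, $x_o\in D$ and
$v\ne0$, there is exactly one stationary disk with $f(0)=x_o$ and
$f'(0)\in\bR_+v$.
\end{theo}

Thus $\partial D$ is simply connected. So, for $a\in D$, the nowhere vanishing
function $\rho_z(z)\cdot(z-a)$ has winding number $0$ along every loop in
$\partial D$, and the winding condition imposed on disks in \cite{Le1,KW} is
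automatic. Note also that, for $J=\Jst$, the disk $f$ determines $[g]$, because
Lemma \ref{proj} determines $\lambda$ up to a constant factor.

\begin{theo}[Gromov \cite{Gr}; see \cite{Fr} and, for this regularity,
\cite{ISh,ISu}]\label{gromov}
Let $I_m\to I$ in $\cC^1$ be almost complex structures tamed by a symplectic form.
Let $u_m$ be $I_m$-holomorphic disks of symplectic area $1$, contained in a fixed
compact set and attached to a compact Lagrangian submanifold $\Sigma$. Then, along a
subsequence, the images converge in the Hausdorff sense to a finite union of
non-constant $I$-holomorphic spheres and disks attached to $\Sigma$, of total area
$1$. If this limit consists of a single disk $u$, then $u_m\circ\phi_m\to u$ in
$\cC^1(\ov\D)$ for suitable $\phi_m\in\Aut(\D)$.
\end{theo}

\section{Jacobi fields along stationary disks}

\subsection{The linearized operator}
At $u=(f,[g])\in\cM(J)$, the linearized Cauchy--Riemann operator is given in local
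coordinates by
$$\cD_u\xi=\tfrac12\big(\xi_x+\wh J\xi_y+(\partial_\xi\wh J)u_y\big).$$
It acts on sections $\xi$ of $u^*TP$ of Sobolev class $W^{3,2}$ which are tangent
to $\Sigma$ along $\partial\D$. By the Riemann--Roch theorem (\cite{MS},
Thm.~C.1.10) it is Fredholm, and its index is $2n-1$ plus the Maslov index of
$u^*T\Sigma$. The elements of its kernel are smooth and are called {\it Jacobi
fields}. We denote by $\xi^\perp$ the class of $\pi_*\xi$ modulo the span of $f_x$
and $f_y$. Complex numbers act on $TP$ through $\wh J$.

\begin{definition}\label{regular}
We say that $u\in\cM(J)$ is {\it regular} if
\begin{itemize}
\item[a)] $\cD_u$ has index $4n-1$;
\item[b)] every Jacobi field with $|\xi^\perp|\le M|\z-a||\z-b|$, for some $M>0$
and $a,b\in\ov\D$, has the form $\xi=\tau u_x$, where $\tau$ is holomorphic and
$\tau\in i\z\,\bR$ on $\partial\D$.
\end{itemize}
\end{definition}

The fields $\tau u_x$ in (b) are the infinitesimal reparameterizations of $u$.
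Regularity is therefore invariant under $\Aut(\D)$, and also under diffeomorphisms
defined near $f(\ov\D)$. If $\tau(0)=0$, then $\tau=is\z$ with $s\in\bR$.

\subsection{A mean value argument}

\begin{lem}\label{key}
For every $c>0$ there is $\eta>0$ with the following property. Let
$h,k:\ov\D\to\bC^{n-1}$ be smooth maps such that
\begin{align}
&|h_{\bar\z}|\le\eta|h|,\qquad |k_{\bar\z}|\le\eta(|h|+|k|)
&&\text{on }\D,\label{inside}\\
&\Re(\bar\z\,k\cdot h)\ge c\,(|h|^2+|k|^2)&&\text{on }\partial\D.\label{edge}
\end{align}
If $|h|\le M|\z-a||\z-b|$ for some $M>0$ and $a,b\in\ov\D$, then $h=k=0$.
\end{lem}

\begin{proof}
Suppose first that $h$ and $k$ are holomorphic, and merely continuous on $\ov\D$.
Consider
$$F=\frac{\z\,k}{(1-\bar a\z)(1-\bar b\z)}\cdot\frac{h}{(\z-a)(\z-b)} .$$
The second factor is bounded, and so is the first. Indeed,
$|k|\le|h|/c\le (M/c)|1-\bar a\z||1-\bar b\z|$ on $\partial\D$. Since
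$|1-w|\le2|1-sw|$ for $|w|\le1$ and $0<s<1$, the maximum principle gives
$|k|\le(4M/c)|1-s\bar a\z||1-s\bar b\z|$ on $\D$, and we let $s\to1$. Hence the
mean of $F$ over $\partial\D$ is $F(0)=0$. But on $\partial\D\setminus\{a,b\}$,
$$\Re F=\frac{\Re(\bar\z\,k\cdot h)}{|\z-a|^2|\z-b|^2}.$$
By \eqref{edge}, $h$ and $k$ vanish on $\partial\D$, and so everywhere.

The general case reduces to this one by the usual similarity principle. By
\eqref{inside}, the column $w=(h,k)$ satisfies $w_{\bar\z}=Cw$ for a measurable,
block lower triangular complex matrix $C$ of size $O(\eta)$. Let
$T:L^\infty(\D)\to\cC^0(\ov\D)$ be the Cauchy transform. For small $\eta$, the
Neumann series solves $\Psi=I-T(\Psi C)$, and $\Psi=I+O(\eta)$ is continuous and
block lower triangular. Then $\Psi w$ is holomorphic and satisfies \eqref{edge}
with $c/2$ in place of $c$. Its first block is bounded by $2|h|$. Thus $\Psi w=0$.
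\end{proof}

\begin{prop}\label{near}
Let $\|J_m-\Jst\|_2\to0$ and let $u_m\in\cM(J_m)$ converge in $\cC^1(\ov\D)$ to
$u\in\cM(\Jst)$. Then $u_m$ is regular for all large $m$.
\end{prop}

\begin{proof}
{\it A frame along $u$.} Write $u=(f,[g])$ with $g$ as in \eqref{stat} and
$g\cdot f'=1$, so that $\lambda>0$. The linear differential equation
$\epsilon'=-(g'\cdot\epsilon)f'$ keeps $g\cdot\epsilon$ constant. Its solutions
therefore give a holomorphic frame $\epsilon_1,\dots,\epsilon_{n-1}$ of
$\ker g=\{X:g\cdot X=0\}$, smooth on $\ov\D$. Let $(\epsilon^j)$ be the dual frame
of $(\ker g)^*=\bC^n/\bC g\simeq T_{[g]}\bC P^{n-1}$. Then $u_x$,
$e_j=(\epsilon_j,0)$ and $e^j=(0,\epsilon^j)$ form a holomorphic frame of $u^*TP$.
We write
\begin{equation}\label{frame}
\xi=\tau\,u_x+\sum h_je_j+\sum k_je^j,\qquad Q(\xi)=\Re(\bar\z\,k\cdot h).
\end{equation}
For $\z\in\partial\D$, the space $\ker g$ is the complex tangent space of
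$\partial D$, and it does not contain $f_\vartheta$. So each class in
$T_{u(\z)}\Sigma/\bR u_\vartheta$ contains a vector
$\xi=(X,\z\lambda\,\partial_X\rho_z)$ with $X\in\ker g$, and
$$Q(\xi)=\lambda\Re(\partial_X\rho_z\cdot X)=\tfrac\lambda2\Hess\rho(X,X).$$
By strict linear convexity, {\it $Q$ is positive definite on
$T_{u(\z)}\Sigma/\bR u_\vartheta$}.

{\it A frame along $u_m$.} Extend $e_j$ and $e^j$ to vector fields on $P$ depending
smoothly on $\z\in\ov\D$, keeping the $e^j$ vertical, and evaluate them along $u_m$.
For large $m$ they form with $(u_m)_x$ a $\wh J_m$-complex frame, in which we
define $\tau,h,k,Q$ by \eqref{frame}. By continuity, $Q$ is positive definite on
$T_{u_m(\z)}\Sigma/\bR(u_m)_\vartheta$, and \eqref{edge} holds on
$T_{u_m(\z)}\Sigma$ with $c$ independent of $m$ and $\z$.

{\it Condition} (a). By positivity, this quotient is the graph $k=L_\z h$ of a real
linear map with $\Re(\bar\z\,L_\z h\cdot h)>0$ for $h\ne0$. Such maps form a convex
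set containing $h\mapsto\z\bar h$. Their graphs are totally real, because
$Q(i\xi)=-Q(\xi)$. The loop of planes $\{(h,\z\bar h)\}\subset\bC^2$ has the frame
$(1,\z)$, $(i,-i\z)$, of determinant $-2i\z$, so its Maslov index is $2$. The line
$\bR(u_m)_\vartheta=\{\tau\in i\z\bR\}$ also contributes $2$. The index of
$\cD_{u_m}$ is therefore $(2n-1)+2(n-1)+2=4n-1$.

{\it Condition} (b). Differentiating the Cauchy--Riemann equation shows that the
differential operator $\cD_{u_m}$ annihilates $(u_m)_x$ and
$(u_m)_y=\wh J_m(u_m)_x$. It sends vertical fields to vertical fields, since $\pi$
is holomorphic. Its values on $e_j$, $\wh J_me_j$, $e^j$, $\wh J_me^j$ tend
uniformly to $0$, because $u_m$ and $\wh J_m$ converge in $\cC^1$ and the limit
frame is holomorphic. By the Leibniz rule, $\cD_{u_m}\xi=0$ thus reads
$$\tau_{\bar\z}\,(u_m)_x+\sum(h_j)_{\bar\z}\,e_j+\sum(k_j)_{\bar\z}\,e^j
=R_m(h)+R'_m(k),$$
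where the real linear maps $R_m$, $R'_m$ tend uniformly to $0$ and $R'_m$ takes
values in the span of the $e^j$. This gives \eqref{inside} for large $m$. Since
$|h|$ is comparable to $|\xi^\perp|$, Lemma \ref{key} shows that $h=k=0$ for any
field as in (b). Then $\tau_{\bar\z}=0$, and $\tau\in i\z\bR$ on $\partial\D$
because $\Sigma$ is totally real.
\end{proof}

\section{Foliations of circular type with arbitrary center}

We can now state the main result. By the {\it real blow-up} at a point we mean the
manifold with boundary obtained by passing to polar coordinates there. All the
notions involved are invariant under diffeomorphisms, so the theorem applies to any
domain of an almost complex manifold which a chart carries onto such a pair
$(D,J)$.

\begin{theo}\label{main}
Let $D\subset\bC^n$ be a smoothly bounded, strictly linearly convex domain. There
is $\varepsilon>0$ such that the following holds for every $J$ with
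$\|J-\Jst\|_2<\varepsilon$ and every $x_o\in D$. Identify $(T_{x_o}D,J_{x_o})$ with
$\bC^n$.
\begin{itemize}
\item[i)] For each $v\ne0$ there is exactly one stationary disk $f^{(v)}$ with
$f^{(v)}(0)=x_o$ and $f^{(v)}_x(0)\in\bR_+v$. The point $f^{(v)}(\z)$ depends
smoothly on $x_o$, $v$ and $\z\in\ov\D$.
\item[ii)] The formula $\exp(\z v)=f^{(v)}(\z)$, for $|v|=1$ and $\z\in\ov\D$,
defines a homeomorphism $\exp:\ov{B^n}\to\ov D$. It lifts to a diffeomorphism
between the real blow-ups at $0$ and $x_o$, and to a homeomorphism between the
complex blow-ups.
\end{itemize}
In particular, the disks are embedded, they foliate $\ov D\setminus\{x_o\}$, and
$\exp$ restricts to a diffeomorphism $\partial B^n\to\partial D$.
\end{theo}

\subsection{The area of a stationary disk}

\begin{lem}\label{form}
Near $\ov D\times\bC P^{n-1}$ there is a K\"ahler form $\Omega$, for the standard
structure, such that $\Sigma$ is Lagrangian and $\int_\D u^*\Omega=\deg u$ for
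every smooth disk $u$ attached to $\Sigma$.
\end{lem}

\begin{proof}
Let $\cH$ be the manifold of affine complex hyperplanes of $\bC^n$, and
$H:P\to\cH$ the holomorphic submersion $H(z,[g])=z+\ker g$. The projection $\pi$
identifies the fiber of $H$ over a hyperplane with that hyperplane.

Choose a smooth function $\chi$, positive on $D$ and zero elsewhere, with integral
$1/2\pi$. For a non-constant complex affine function $\ell$ on $\bC^n$, put
$$V(\ell)=\int\log|\ell(a)|\,\chi(a)\,da .$$
Taking $\ell(a)$ as one of the variables of integration shows that $V$ is smooth.
Its Levi form in the direction $\dot\ell$ is a positive multiple of
$\int_{\{\ell=0\}}|\dot\ell|^2\chi$. Since
$V(t\ell)=V(\ell)+\frac1{2\pi}\log|t|$, the form $dd^cV$ descends to a form
$\omega$ on $\cH$. It is positive at the hyperplanes that meet $D$ and zero at the
others. Over $\ov D$, therefore, $H^*\omega$ vanishes at the points of $\Sigma$,
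and elsewhere it is semipositive with kernel $\ker dH$.

If a hyperplane is close to a complex tangent hyperplane of $\partial D$, then
$\rho$ attains its minimum on it at a single, non-degenerate critical point. So
there is a smooth function $\sigma$ on $\cH$ which equals this minimum near the
tangent hyperplanes. Put
$$\varphi=e^\rho-1-\sigma\circ H=(e^\rho-1-\rho)+(\rho-\sigma\circ H).$$
Over $\ov D$, this function is strictly plurisubharmonic along the fibers of $H$.
Both summands are non-negative near $\Sigma$ and vanish on $\Sigma$, so
$d\varphi=0$ there. The second summand vanishes, near $\Sigma$, on the
$2n$-dimensional manifold $\{(z,[\rho_z(z)])\}$, and its Hessian is positive
definite on the $(2n-2)$-dimensional space $\ker dH$. The null space of that
Hessian is thus the tangent space of this manifold. The first summand has Hessian
$d\rho\otimes d\rho$ on $\Sigma$. Hence $\Hess\varphi\geq0$ on $\Sigma$, with null
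space $T\Sigma$. As $\Sigma$ is totally real, $dd^c\varphi>0$ at its points.

We have shown that $dd^c\varphi$ is positive on every non-zero null vector of
$H^*\omega$. By compactness, $\Omega=H^*\omega+\delta\,dd^c\varphi$ is positive over
$\ov D$ for small $\delta>0$. It restricts to zero on $\Sigma$, because $H^*\omega$
and $d^c\varphi$ vanish there. Finally, let $u=(f,[g])$ and
$\ell_\z(a)=g(\z)\cdot(f(\z)-a)$. By Stokes' theorem,
$$\int_\D u^*\Omega=\int\Big(\int_{\partial\D}d\arg\ell_\z(a)\Big)\chi(a)\,da .$$
For $a\in D$ the inner integral is $2\pi\deg u$, by the remark following Theorem
\ref{lempert}.
\end{proof}

We decrease the standing bound on $\|J-\Jst\|_1$ so that $\Omega$ tames $\wh J$.

\begin{lem}\label{compact}
Let $J_m\to J$ in $\cC^2$ and $u_m=(f_m,[g_m])\in\cM(J_m)$. If the diameters of the
sets $f_m(\ov\D)$ are bounded away from $0$, then a subsequence of the $u_m$,
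reparameterized by $\Aut(\D)$, converges in $\cC^1(\ov\D)$ to an element of
$\cM(J)$.
\end{lem}

\begin{proof}
Apply Theorem \ref{gromov}. Some component of the limit has non-constant projection
to $\ov D$. It is not a sphere, since $\rho$ is strictly $J$-plurisubharmonic. So it
is a disk, and its area is a positive integer by Lemma \ref{form}. The total area
being $1$, this disk has degree $1$ and is the only component.
\end{proof}

\subsection{All stationary disks are regular}

\begin{prop}\label{all}
There is $\varepsilon>0$ such that, if $\|J-\Jst\|_2<\varepsilon$, every element of
$\cM(J)$ is regular.
\end{prop}

\begin{proof}
Otherwise there are $J_m\to\Jst$ in $\cC^2$ and non-regular
$u_m=(f_m,[g_m])\in\cM(J_m)$. If the diameters of the $f_m(\ov\D)$ do not tend to
$0$, this contradicts Lemma \ref{compact} and Proposition \ref{near}. If they do,
we rescale so as to obtain the same contradiction in the ball.

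Translate $p_m=f_m(1)$ to $0$ and apply the real linear map
$\frac12(I-\Jst J_m(p_m))$, which tends to the identity and makes $J_m(0)=\Jst$.
Write $z=(z',z^n)$. A complex linear map, followed by a shear
$z^n\mapsto z^n+q_m(z')$ with $q_m$ a holomorphic quadratic form, brings the
defining function to the form
$$\rho_\infty+O(|z^n||z|+|z|^3),\qquad\text{where }\ \rho_\infty=2\Re z^n+|z'|^2 .$$
Along a subsequence these changes of coordinates converge, so the remainders are
uniform and still $J_m\to\Jst$ in $\cC^2$ near $0$.

Let $r_m\to0$ be the least number with
$f_m(\ov\D)\subset\{|z'|\le r_m,\ |z^n|\le r_m^2\}$, and apply the dilation
$z\mapsto(z'/r_m,z^n/r_m^2)$. The disks are now uniformly bounded and have diameter
at least $1$. The defining functions, divided by $r_m^2$, become functions $\rho_m$
which tend to $\rho_\infty$ smoothly on compact sets. An entry $E$ of $J_m-\Jst$
becomes $r_m^{s}E(r_mz',r_m^2z^n)$ with $s\in\{-1,0,1\}$. Since $E(0)=0$, this tends
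to $0$ in $\cC^2$ on compact sets.

The maps $z\mapsto\big(z',\,z^n+\frac12(\rho_m-\rho_\infty)(z)\big)$ tend smoothly
to the identity on compact sets and pull $\rho_\infty$ back to $\rho_m$. Apply
them, and then the Cayley transform of $\{\rho_\infty<0\}$ onto $B^n$. The disks
now lie in a fixed compact subset of $\ov{B^n}$, on a neighborhood of which the
structures tend to $\Jst$ in $\cC^2$; we cut the structures off inside that
neighborhood. We obtain non-regular stationary disks of the ball with diameters
bounded away from $0$, which is the case already excluded.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}
Take $\varepsilon$ as in Proposition \ref{all}. Let $S^{2n-1}$ be the sphere of
real directions, $\cM=\{(t,u):0\le t\le1,\ u\in\cM(J_t)\}$ and
$$\ev:\cM\longrightarrow[0,1]\times D\times S^{2n-1},\qquad
\ev(t,u)=\big(t,\ f(0),\ \bR_+f_x(0)\big).$$

{\it The map $\ev$ is a local diffeomorphism.} For a Jacobi field $\xi$, put
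$\dot f=\pi_*\xi$ and consider
\begin{equation}\label{dev}
\ker\cD_u\longrightarrow\bR^{2n}\times\big(\bR^{2n}/\bR f_x(0)\big),\qquad
\xi\longmapsto(\dot f(0),\dot f_x(0)).
\end{equation}
Suppose that $\dot f(0)=0$ and $\dot f_x(0)=\kappa f_x(0)$ with $\kappa$ real. The
linearized equation at $0$ gives $\dot f_y(0)=\kappa f_y(0)$, so
$\xi^\perp=O(|\z|^2)$. By regularity $\xi=is\z\,u_x$ with $s$ real. Then
$is=\kappa$, so $\xi=0$. Thus \eqref{dev} is injective. The dimension $4n-1$ of its
target is the index of $\cD_u$, so $\cD_u$ is onto and \eqref{dev} is bijective. By
the Implicit Function Theorem and elliptic regularity, $\cM$ is a manifold with
boundary, $u(\z)$ is a smooth function on $\cM\times\ov\D$, and $\ev$ is a local
diffeomorphism.

{\it The map $\ev$ is proper.} Let $(t_m,u_m)\in\cM$, with $t_m\to t$ and $f_m(0)$
converging in $D$. By Lemma \ref{compact}, along a subsequence,
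$u_m\circ\phi_m\to u\in\cM(J_t)$. Since $f(\partial\D)\subset\partial D$, the
points $\phi_m^{-1}(0)$ stay in a compact subset of $\D$. So a subsequence of the
$\phi_m$ converges in $\Aut(\D)$, and the corresponding $u_m$ converge in $\cC^1$,
hence smoothly.

It follows that $\ev$ is a finite covering of a connected space. By Theorem
\ref{lempert} it has one sheet over $t=0$, so it is a diffeomorphism. At $t=1$,
together with Lemma \ref{proj}, this proves (i).

{\it The Riemann map.} By uniqueness,
$f^{(e^{i\vartheta}v)}(\z)=f^{(v)}(e^{i\vartheta}\z)$, so $\exp$ is well defined.
In polar coordinates it is the smooth map $E(r,v)=f^{(v)}(r)$. Let
$(\dot r,\dot v)\in\ker dE$ at a point with $0<r\le1$, and let $\xi$ be the Jacobi
field obtained by varying $v$ in the direction $\dot v$. Then $\dot f(0)=0$ and
$\dot f(r)=-\dot r f_x(r)$, so $\xi^\perp$ vanishes at $0$ and at $r$. By
regularity $\xi=is\z\,u_x$ with $s$ real, and $isr=-\dot r$. Hence $s=\dot r=0$, so
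$\xi=0$ and $\dot v=0$.

Near $r=0$, write $E=x_o+rG(r,v)$ with $G$ smooth and $G(0,v)\in\bR_+v$. In polar
coordinates at $x_o$, the map $E$ becomes $(r|G|,G/|G|)$. This is the identity on
$\{r=0\}$ and has invertible differential there, so it is a diffeomorphism between
neighborhoods of $\{r=0\}$.

Since $\exp$ sends interior to interior and boundary to boundary, it is therefore a
local homeomorphism of $\ov{B^n}$ to $\ov D$, and hence a covering. As $\ov D$ is
simply connected, $\exp$ is a homeomorphism. By the last two paragraphs, its lift to
the real blow-ups is a diffeomorphism. This lift is the identity on the exceptional
sphere, so it descends to a homeomorphism of the complex blow-ups, which are
obtained by collapsing the Hopf circles of that sphere. This proves (ii).\qed

\begin{rem}
For the perturbative result alone (a fixed center, small $t$, and uniqueness near
Lempert's disks), \S4.1 and \S4.2 are not needed. Lempert's disks through $x_o$
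form a compact family, all nearby disks are regular by Proposition \ref{near}, and
one argues as above.
\end{rem}

\section{Other norms and other blow-ups}

\subsection{Structures that are close in the $\cC^1$-norm}
By interpolation, $\cC^1$-closeness is enough for Theorem \ref{main} within any
$\cC^3$-bounded family of structures, for instance along a smooth deformation of
$\Jst$. Without such a bound, existence still holds.

\begin{prop}\label{exist}
If $\|J-\Jst\|_1$ is small enough, then for all $x_o\in D$ and $v\ne0$ there is a
stationary disk with $f(0)=x_o$ and $f_x(0)\in\bR_+v$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the Hilbert manifold of $W^{3,2}$-disks of degree $1$ attached
to $\Sigma$, lying over a small neighborhood of $\ov D$, with $f(0)=x_o$ and
$f_x(0)\in\bR_+v$. The Cauchy--Riemann operators of the $\wh J_t$ form a smooth
Fredholm section over $[0,1]\times\mathcal B$. Its zero set is compact, because the
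proof that $\ev$ is proper uses only the standing bound on $\|J-\Jst\|_1$. At $t=0$
there is exactly one zero, by Theorem \ref{lempert}, and the linearization there is
bijective, by \S\ref{end}. If there were no zero at $t=1$, a small generic
perturbation (\cite{Sm}) would give a compact $1$-manifold with exactly one
boundary point, which is impossible.
\end{proof}

\begin{example}[Failure of uniqueness]\label{ex1}
Let $D=B^2$, with coordinates $(z,w)$. For small $t>0$ put $s=\sqrt{1-t^2}$ and
$f(\z)=(s\z,t\z^2)$. This is an embedded disk attached to the sphere, on which
$W=w-tz^2/s^2$ vanishes. Fix smooth functions $\beta,\kappa$ on $\bC$, with
$\beta=0$ for $|\z|\le\frac12$, $\beta=1$ for $|\z|\ge\frac34$, $\kappa=1$ near $0$
and $\kappa=0$ for $|\z|\ge\frac18$. Define
$$g_1=s+\frac{2t^2}{s}(1-\beta),\qquad g_2=\frac{t\beta}{\z},\qquad
b=\frac{(g_2)_{\bar\z}}{s\,g_1},$$
and let $J$ be the structure with $(1,0)$-forms
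$$\theta^1=dz+a\,d\bar z,\qquad\theta^2=dw,\qquad\text{where }\
a=b(z/s)\,W\,\kappa(W/t).$$
All derivatives of $b$ are $O(t)$. So $\|a\|_{\cC^1}=O(t)$ and
$\|a\|_{\cC^2}=O(1)$, and $J\to\Jst$ in $\cC^{1,\alpha}$ as $t\to0$, for every
$\alpha<1$. On the support of $a$ one has $|z|\le\frac34$ and $t/8\le|w|\le t$.
Hence $J=\Jst$ near the sphere and near the disk $\z\mapsto(\z,0)$, which is
therefore stationary.

Along $f$ one has $a=0$ and $d\theta^1=b\,dW\wedge d\bar z$. So $f$ is
$J$-holomorphic and, in this coframe, the equation in \eqref{stat} reads
$$g_{\bar\z}=s\,b\,g_1\,(-2t\z/s,\ 1).$$
The map $g=(g_1,g_2)$ solves it, and $g=(s,t\bar\z)=\z\,\ov{f}$ on $\partial\D$.
Thus {\it $(\z,0)$ and $(s\z,t\z^2)$ are distinct embedded stationary disks with the
same center and the same direction}.
\end{example}

\subsection{The complex blow-up}
By Theorem \ref{main} (i), $\exp$ is smooth as a map from the complex blow-up
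$(\ov\D\times S^{2n-1})/S^1$ of $\ov{B^n}$ to $\ov D$. In \cite{PS}, Def.~3.4, the
target is blown up as well, using any chart in which $J_{x_o}$ is standard.
Smoothness can then be lost.

\begin{example}\label{ex2}
Let $\kappa$ have compact support in $B^2$ and equal $1$ near $0$. For small
$t\neq0$, put $\Phi(z,w)=(z,w+t\kappa\bar z^2)$ and $J=\Phi_*\Jst$. Then
$J(0)=\Jst$, and $J\to\Jst$ smoothly as $t\to0$. The stationary disks centered at
$0$ are the maps $\Phi(\z v)$, so $\exp=\Phi$. In the chart $(z,\mu=w/z)$ of the
complex blow-up, this map is $(z,\mu)\mapsto(z,\mu+t\bar z^2/z)$ near $z=0$, and it
is not differentiable there. In particular, the smooth structure of the complex
blow-up depends on the chart used to define it.
\end{example}

\end{document}
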